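# A Short Martingale Proof of the Oracle Inequality for V-Fold Cross-Validation in Least-Squares Density Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot and Lerasle proved a non-asymptotic oracle inequality for $V$-fold cross-validation and $V$-fold penalization of projection density estimators, uniform in $V$. Their proof combines an exponential inequality for degenerate $U$-statistics with two-sided concentration for suprema of empirical processes. This paper gives a proof that needs neither tool. The criterion is compared directly with the realized loss, by a summation by parts against one scalar martingale per model. The only deviation bound used is Bernstein's inequality for martingales, whose short proof is included. The assumptions are unchanged, the constants are explicit, and the factor $\epsilon^{-3}$ in the remainder term improves to $\epsilon^{-1}$.

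**Keywords:** $V$-fold cross-validation, $V$-fold penalization, density estimation, model selection, oracle inequality, martingales

## 1 Introduction

$V$-fold cross-validation is a standard way of choosing among estimators. When the goal is estimation, it is justified by an oracle inequality, which compares the loss of the selected estimator with the smallest loss in the collection. In least-squares density estimation, the main theorem of Arlot and Lerasle (2016, Theorem 5) provides such an inequality from $V=2$ up to the leave-one-out. Its oracle is trained on the whole sample, and its leading constant is arbitrarily close to one for the bias-corrected criterion.

How much concentration theory does this theorem require? The difficulty is to show that the $V$-fold penalty is close to a multiple of the squared estimation error. The original proof measures the gap in units of the *expected* error. It then needs a second concentration result to return to the *realized* error, which is the one that appears in the theorem. Both steps rest on Talagrand's inequality.

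This paper bounds the gap by the realized error in one step (Proposition 2). The gap is a martingale built from the partial sums of the folds. A summation by parts controls it by the largest norm of these partial sums. The same summation, started where the largest norm is attained, shows that this norm cannot be much larger than the final one, which is the estimation error.

The full oracle inequality follows, with a smaller remainder term (Theorem 3). Section 3.3 compares the argument with earlier ones and identifies the ideas it borrows. Section 4 recovers the variance formula of Arlot and Lerasle in the same notation. Appendix A contains all the proofs.

***Notation.*** We write $[k]=\{1,\dots,k\}$, $z_+=\max(z,0)$ and $z_-=\max(-z,0)$. The complement of $B\subset[n]$ is $B^c$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

## 2 Projection Estimators and V-Fold Criteria

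This section defines the procedures and relates the selection criterion to the loss.

### 2.1 Statistical Framework

We observe independent variables $\xi_1,\dots,\xi_n$ whose common law $P$ has a density $s\in L^\infty(\mu)$. The empirical measure of the sample is $P_n$, and that of $(\xi_i)_{i\in B}$ is $P_n^{(B)}$.

A model is a separable linear subspace $S_m$ of $L^2(\mu)$. We take it closed, so that the orthogonal projection $s_m$ of $s$ onto $S_m$ exists. With the contrast $\gamma(t;y)=\|t\|^2-2t(y)$, the projection estimators are

$$\hat s_m=\operatorname*{argmin}_{t\in S_m}P_n\gamma(t),\qquad \hat s_m^{(B)}=\operatorname*{argmin}_{t\in S_m}P_n^{(B)}\gamma(t).$$

We consider a finite collection $(S_m)_{m\in\mathcal M_n}$ such that

$$\forall m\in\mathcal M_n,\ \forall t\in S_m,\qquad \|t\|_\infty\le\sqrt n\,\|t\|. \tag{H1}$$

Let $(\psi_\lambda)_{\lambda\in\Lambda_m}$ be an orthonormal basis of $S_m$, and let $\Psi_m=\sum_\lambda\psi_\lambda^2$. Applying (H1) to finite rational combinations of the $\psi_\lambda$ gives $\Psi_m\le n$ almost everywhere. We evaluate any $t\in S_m$ through its version $\sum_\lambda\langle t,\psi_\lambda\rangle\psi_\lambda(y)$, which converges wherever $\Psi_m(y)<\infty$.

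The random vectors

$$X_i=X_i^m:=\sum_{\lambda\in\Lambda_m}\bigl(\psi_\lambda(\xi_i)-P\psi_\lambda\bigr)\psi_\lambda\in S_m$$

are independent and satisfy

$$\langle X_i,t\rangle=t(\xi_i)-Pt\quad(t\in S_m),\qquad \hat s_m^{(B)}=s_m+\frac1{|B|}\sum_{i\in B}X_i. \tag{1}$$

### 2.2 V-Fold Penalties

Let $\mathcal B_1,\dots,\mathcal B_V$ be a fixed partition of $[n]$ with

$$V\ge2\qquad\text{and}\qquad|\mathcal B_K|=n/V\quad\text{for all }K\in[V]. \tag{Reg}$$

For $C>0$, the $V$-fold penalty, the criterion and the selected model are

$$\operatorname{pen}(m)=\frac{2C(V-1)}V\sum_{K=1}^V\bigl(P_n^{(\mathcal B_K^c)}-P_n\bigr)\bigl(\hat s_m^{(\mathcal B_K^c)}\bigr),$$

$$\mathcal C(m)=P_n\gamma(\hat s_m)+\operatorname{pen}(m),\qquad \hat m\in\operatorname*{argmin}_{m\in\mathcal M_n}\mathcal C(m).$$

Arlot and Lerasle (2016, Lemma 1) show that this family contains the usual procedures:

- bias-corrected $V$-fold cross-validation, for $C=1$;
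- $V$-fold cross-validation, for $C=1+1/(2(V-1))$;
- the leave-$p$-out, for $V=n$ and $C=1+p/(2(n-p))$.

These identifications describe the scope of the results. They are not used in the proofs.

### 2.3 Link Between the Criterion and the Loss

Fix $m$. We define the block sums, their partial sums and the cross-block term by

$$Y_K=\frac1n\sum_{i\in\mathcal B_K}X_i,\qquad Z_K=\sum_{L=1}^KY_L,\qquad U_m=\sum_{K=1}^V\langle Y_K,Z_{K-1}\rangle.$$

In particular, $Z_0=0$ and $Z_V=\hat s_m-s_m$.

**Lemma 1.** *Assume (Reg) and set $\delta=2(C-1)$. Then*

$$\mathcal C(m)+\|s\|^2=\|\hat s_m-s\|^2+\delta\|\hat s_m-s_m\|^2-2(P_n-P)(s_m)-\frac{4CV}{V-1}\,U_m. \tag{2}$$

Lemma 1 is proved in Section A.1. It is a Hilbert-space form of the decomposition in Arlot and Lerasle (2016, Lemma 13).

## 3 Oracle Inequalities

The term with $\delta$ in Eq. (2) determines the leading constant, and $(P_n-P)(s_m)$ is an ordinary empirical mean. The main task is to control $U_m$.

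### 3.1 Deviations of the Cross-Block Term

**Proposition 2.** *Assume (H1). Let $A\ge\|s\|_\infty$, $u>0$ and*

$$r=\frac{2(\sqrt{Au}+u)}{\sqrt n}. \tag{3}$$

*For each $m\in\mathcal M_n$, with probability at least $1-2e^{-u}$,*

$$|U_m|\le2r\bigl(\|\hat s_m-s_m\|+4r\bigr).$$

Proposition 2 is proved in Section A.2. The number $r$ depends neither on $V$ nor on the model. The size of the model enters only through the random variable $\|\hat s_m-s_m\|$, which is at most $\|\hat s_m-s\|$.

### 3.2 Oracle Inequality for V-Fold Penalization

The theorem requires one of the following two conditions:

$$\exists a>0,\ \forall m\in\mathcal M_n,\qquad\|s_m\|_\infty\le a, \tag{H2}$$

$$\forall m,m'\in\mathcal M_n,\qquad S_m\subset S_{m'}\ \text{ or }\ S_{m'}\subset S_m. \tag{H2$'$}$$

We set $A=\max(a,\|s\|_\infty)$ in the first case and $A=\|s\|_\infty$ in the second.

**Theorem 3.** *Assume (Reg), (H1), and either (H2) or (H2′). Let $C\in(1/2,2]$, $\delta=2(C-1)$, $x>0$ and $x_n=x+\log|\mathcal M_n|$. With probability at least $1-e^{-x}$, simultaneously for all $\epsilon\in(0,1]$,*

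$$\frac{1-\delta_--\epsilon}{1+\delta_++\epsilon}\,\|\hat s_{\hat m}-s\|^2\le\min_{m\in\mathcal M_n}\|\hat s_m-s\|^2+\kappa\,\frac{Ax_n+x_n^2}{\epsilon n}, \tag{4}$$

*where $\kappa$ is an absolute constant; one can take $\kappa=60192$. If $C=1$, then on the same event,*

$$\|\hat s_{\hat m}-s\|\le\min_{m\in\mathcal M_n}\|\hat s_m-s\|+255\sqrt{\frac{Ax_n+x_n^2}{n}}. \tag{5}$$

Theorem 3 is proved in Section A.3. The numerical constants are not optimized.

Theorem 5 of Arlot and Lerasle (2016) has the same assumptions, probability and leading constant, with the remainder term

$$\kappa\left[\frac{Ax_n}{\epsilon n}+\Bigl(1+\frac{\|s\|^2}n\Bigr)\frac{x_n^2}{\epsilon^3n}\right].$$

Since $\epsilon\le1$, Eq. (4) implies their result. The better dependence on $\epsilon$ is also visible in Eq. (5), where the leading constant is exactly one.

### 3.3 Comparison with Previous Proofs

The closest work is the original proof, from which we keep the decomposition (2) and the use of Bernstein's inequality for the linear term. That proof has two further ingredients.

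1. It bounds $U_m$ by the inequality of Houdré and Reynaud-Bouret (2003, Theorem 3.4), a version with explicit constants of a result of Giné, Latała and Zinn (2000). This requires estimating four norms of the kernel, and gives a bound involving $\mathbb E\|\hat s_m-s_m\|^2$.
2. It compares this expectation with $\|\hat s_m-s_m\|^2$ through a two-sided concentration inequality for squared suprema of empirical processes (Lerasle, 2011).

Proposition 2 replaces both ingredients. The expected error never appears, and we do not need to know that the error concentrates.

Among related results, Celisse (2014) treats the leave-$p$-out. Lerasle, Magalhães and Reynaud-Bouret (2016) treat penalized selection among general kernel estimators. They use only Bernstein's inequality and the $U$-statistic inequality, so they still depend on the first ingredient above. For their deterministic optimal penalty, they already obtain a remainder of order $\epsilon^{-1}$. We follow them in merging (H2) and (H2′) into a single bound on $\|s_m-s_{m'}\|_\infty$.

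The proof of Proposition 2 also has antecedents. Viewing a degenerate $U$-statistic as a martingale is classical, and is the starting point of Houdré and Reynaud-Bouret (2003). Rakhlin and Sridharan (2017) and Cutkosky and Mehta (2021) reduce vector deviation bounds to scalar martingale bounds through deterministic inequalities. The device of dividing increments by a running maximum, then restoring it by Abel's inequality, is borrowed from the analysis of stochastic gradient descent by Ivgi, Hinder and Carmon (2023).

The step we add is to apply this device to the part of the sum that follows the maximum. This replaces the running maximum by the terminal norm. To our knowledge, this argument has not been used for cross-validation.

## 4 Dependence of the Variance on V

Eq. (2) also yields the variance formula of Arlot and Lerasle (2016, Theorem 6), which is not needed for Theorem 3. Define

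$$g_m=\Bigl(1+\frac{2C-1}n\Bigr)s_m-\frac{2C-1}{2n}\Psi_m,\qquad \beta(m,m')=\sum_{\lambda\in\Lambda_m}\sum_{\lambda'\in\Lambda_{m'}}\operatorname{Cov}\bigl(\psi_\lambda(\xi_1),\psi_{\lambda'}(\xi_1)\bigr)^2,$$

and $\mathbf B(m,m')=\beta(m,m)+\beta(m',m')-2\beta(m,m')$.

**Theorem 4.** *Assume (Reg) and, in place of (H1), that $P(\Psi_m^2)$ and $P(\Psi_{m'}^2)$ are finite. For every $C>0$,*

$$\operatorname{Var}\bigl(\mathcal C(m)-\mathcal C(m')\bigr)=\frac2{n^2}\Bigl(1+\frac{4C^2}{V-1}-\frac{(2C-1)^2}n\Bigr)\mathbf B(m,m')+\frac4n\operatorname{Var}\bigl((g_m-g_{m'})(\xi_1)\bigr).$$

Theorem 4 is proved in Section A.4 by the original orthogonality argument, for which we claim no novelty. Taking $S_{m'}=\{0\}$ gives the variance of $\mathcal C(m)$.

## 5 Discussion

The proof explains why Theorem 3 is uniform in $V$. The martingale has one increment per observation, and the bounds on these increments do not depend on the partition. The number of folds then enters only through the factor $V/(V-1)\le2$.

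The observations may take values in any measurable space, and Proposition 2 holds for blocks of any sizes. Assumption (Reg) is needed only to obtain the identity (2). That identity relies on the linearity of projection estimators, so the argument does not cover general learning algorithms.

## Appendix A. Proofs

We start with the only deviation inequality we need. It is a weak form of Bernstein's inequality for martingales (Freedman, 1975).

**Lemma 5.** *Let $d_1,\dots,d_n$ be real martingale differences for a filtration $(\mathcal F_i)$. Suppose that $|d_i|\le b$ and $\mathbb E[d_i^2\mid\mathcal F_{i-1}]\le v$ almost surely, for constants $b>0$ and $v\ge0$. For any $u>0$, with probability at least $1-2e^{-u}$,*

$$\max_{k\le n}\Bigl|\frac1n\sum_{i=1}^kd_i\Bigr|\le2\sqrt{\frac{vu}n}+\frac{bu}n.$$

**Proof.** Let $\theta=(b+\sqrt{nv/u})^{-1}$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb E[e^{\theta d_i}\mid\mathcal F_{i-1}]\le e^{\theta^2v}$. Hence $\exp(\theta\sum_{i\le k}d_i-k\theta^2v)$ is a nonnegative supermartingale starting at $1$.

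Stop it when it first exceeds $e^u$ and apply Markov's inequality. With probability at least $1-e^{-u}$, for all $k\le n$,

$$\sum_{i\le k}d_i\le\theta nv+u/\theta\le2\sqrt{nvu}+bu.$$

The same argument applies to $(-d_i)$. ∎

### A.1 Proof of Lemma 1

By Eq. (1) and (Reg),

$$D_K:=\hat s_m^{(\mathcal B_K^c)}-\hat s_m=\frac{Z_V-VY_K}{V-1},\qquad\sum_{K=1}^VD_K=0.$$

Moreover, $(P_n^{(\mathcal B_K^c)}-P_n)(t)=\langle D_K,t\rangle$ for all $t\in S_m$. Taking $t=\hat s_m+D_K$ and summing over $K$ gives

$$\begin{aligned}
\operatorname{pen}(m)&=\frac{2C(V-1)}V\sum_{K=1}^V\|D_K\|^2\\
&=\frac{2C}{V-1}\Bigl(V\sum_{K=1}^V\|Y_K\|^2-\|Z_V\|^2\Bigr)
=2C\|Z_V\|^2-\frac{4CV}{V-1}U_m,
\end{aligned}$$

where the last equality uses $\|Z_V\|^2=\sum_K\|Y_K\|^2+2U_m$. The empirical risk is

$$P_n\gamma(\hat s_m)=-\|s_m+Z_V\|^2=-\|s_m\|^2-2(P_n-P)(s_m)-\|Z_V\|^2.$$

Add the two identities and use $\|\hat s_m-s\|^2=\|s\|^2-\|s_m\|^2+\|Z_V\|^2$. ∎

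### A.2 Proof of Proposition 2

Relabel the observations so that $\mathcal B_1,\dots,\mathcal B_V$ are consecutive intervals, and let $\mathcal F_i=\sigma(\xi_1,\dots,\xi_i)$. For $K\in[V]$, define

$$w_K=\max_{0\le L<K}\|Z_L\|,\qquad h_K=\frac{Z_{K-1}}{w_K},\qquad N_K=\sum_{L=1}^K\langle Y_L,h_L\rangle,$$

with $h_K=0$ if $w_K=0$, and $N_0=0$. The sequence $(w_K)$ is nondecreasing, $\|h_K\|\le1$, and $Z_{K-1}=w_Kh_K$.

***One martingale.*** For $i\in\mathcal B_K$, the function $h_K\in S_m$ depends only on earlier blocks, so it is $\mathcal F_{i-1}$-measurable. The variables

$$d_i=\langle X_i,h_K\rangle=h_K(\xi_i)-Ph_K$$

are therefore martingale differences. They satisfy $|d_i|\le2\sqrt n$ by (H1), and

$$\mathbb E[d_i^2\mid\mathcal F_{i-1}]\le\int h_K^2\,s\,d\mu\le A.$$

Each $N_K$ is a partial sum of the $d_i/n$. By Lemma 5, with probability at least $1-2e^{-u}$,

$$\max_{0\le K\le V}|N_K|\le r.$$

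The rest of the proof is deterministic and takes place on this event.

***Summation by parts.*** For every $J\in\{0,\dots,V-1\}$,

$$\begin{aligned}
\sum_{K=J+1}^V\langle Y_K,Z_{K-1}\rangle&=\sum_{K=J+1}^Vw_K(N_K-N_{K-1})\\
&=w_VN_V-w_{J+1}N_J-\sum_{K=J+1}^{V-1}(w_{K+1}-w_K)N_K.
\end{aligned}$$

In the last expression, the absolute values of the coefficients of $N_J,\dots,N_V$ add up to $2w_V$. Thus

$$\Bigl|\sum_{K=J+1}^V\langle Y_K,Z_{K-1}\rangle\Bigr|\le2r\,w_V. \tag{6}$$

Taking $J=0$ gives $|U_m|\le2rw_V$.

***From the maximum to the endpoint.*** Now take $J<V$ such that $\|Z_J\|=w_V$. For each $K$,

$$\|Z_K\|^2\ge\|Z_{K-1}\|^2+2\langle Y_K,Z_{K-1}\rangle.$$

Summing over $K>J$ and applying Eq. (6) gives

$$\|Z_V\|^2\ge w_V(w_V-4r).$$

This forces $w_V\le\|Z_V\|+4r$, since otherwise both factors on the right would exceed $\|Z_V\|$. Hence $|U_m|\le2r(\|Z_V\|+4r)$, and $Z_V=\hat s_m-s_m$. ∎

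### A.3 Proof of Theorem 3

The result is trivial for a single model, so assume $M=|\mathcal M_n|\ge2$. Set $u=3x_n$ and define $r$ by Eq. (3), so that

$$\frac{4Au}n\le r^2\le\frac{72(Ax_n+x_n^2)}n. \tag{7}$$

Write $\ell_m=\|\hat s_m-s\|$. By Pythagoras' theorem, both $\|\hat s_m-s_m\|$ and $\|s_m-s\|$ are at most $\ell_m$.

Fix $m\ne m'$ and let $f=s_m-s_{m'}$. Under (H2), $\|f\|_\infty\le2A$. Under (H2′), $f$ belongs to one of the two models, so $\|f\|_\infty\le\sqrt n\|f\|$. In both cases, Lemma 5 applies to $d_i=f(\xi_i)-Pf$ with $v=A\|f\|^2$ and $b=4A+2\sqrt n\|f\|$. With probability at least $1-2e^{-u}$,

$$|(P_n-P)(s_m-s_{m'})|\le r\|f\|+\frac{4Au}n\le r(\ell_m+\ell_{m'})+r^2. \tag{8}$$

Consider the event where Eq. (8) holds for all pairs and the bound of Proposition 2 holds for all models. Its complement has probability at most

$$2\left(\binom M2+M\right)e^{-u}=\frac{M(M+1)}{M^3}\,e^{-3x}\le e^{-x}.$$

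On this event, let $m$ minimize $\ell_m$. Since $\mathcal C(\hat m)\le\mathcal C(m)$ and $V/(V-1)\le2$, Lemma 1 gives

$$\begin{aligned}
(1-\delta_-)\ell_{\hat m}^2-(1+\delta_+)\ell_m^2
&\le2\,|(P_n-P)(s_{\hat m}-s_m)|+8C\bigl(|U_{\hat m}|+|U_m|\bigr)\\
&\le(2+16C)\,r(\ell_{\hat m}+\ell_m)+(2+128C)\,r^2.
\end{aligned} \tag{9}$$

Use $C\le2$ and $34r\ell\le\epsilon\ell^2+289r^2/\epsilon$. For every $\epsilon\in(0,1]$, we obtain

$$(1-\delta_--\epsilon)\ell_{\hat m}^2\le(1+\delta_++\epsilon)\ell_m^2+\frac{836\,r^2}\epsilon.$$

Dividing by $1+\delta_++\epsilon\ge1$ and using Eq. (7) proves Eq. (4) with $\kappa=836\times72$.

When $C=1$, Eq. (9) reads $(\ell_{\hat m}-9r)^2\le(\ell_m+9r)^2+130r^2$. Therefore $\ell_{\hat m}\le\ell_m+30r$, and Eq. (5) follows from Eq. (7). ∎

### A.4 Proof of Theorem 4

Eq. (1) and Lemma 1 only require $\Psi_m$ to be finite $P$-almost surely, so they remain valid here. Expand $\|Z_V\|^2$ and $U_m$ in Eq. (2), using $\|X_i^m\|^2=\Psi_m(\xi_i)-2s_m(\xi_i)+\|s_m\|^2$. Up to a deterministic additive term,

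$$\mathcal C(m)-\mathcal C(m')=-\frac2n\sum_{i=1}^n(g_m-g_{m'})(\xi_i)+\frac2{n^2}\sum_{i<j}c_{ij}H_{ij},$$

where $H_{ij}=\langle X_i^m,X_j^m\rangle-\langle X_i^{m'},X_j^{m'}\rangle$. The coefficient $c_{ij}$ equals $2C-1$ if $i$ and $j$ share a block, and $-1-2C/(V-1)$ otherwise.

The variable $H_{ij}$ has zero conditional mean given $\xi_i$, and also given $\xi_j$. All summands in the display are therefore uncorrelated. Expanding in the two bases gives $\mathbb E[H_{ij}^2]=\mathbf B(m,m')$. Finally,

$$\begin{aligned}
2\sum_{i<j}c_{ij}^2&=\Bigl(\frac{n^2}V-n\Bigr)(2C-1)^2+\frac{n^2(V-1)}V\Bigl(1+\frac{2C}{V-1}\Bigr)^2\\
&=n^2\Bigl(1+\frac{4C^2}{V-1}-\frac{(2C-1)^2}n\Bigr).
\end{aligned}$$

Adding the variances proves the formula. ∎
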